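# Modal theories of all fibrewise classes of maps of sets: a classification and a decidability dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wołoszyn determined the propositional modal validities of the category of sets under functions, surjections, injections and bijections. We extend this classification to every class of maps that contains the bijections and is closed under composition, pullback and disjoint union, at every world and with every set of parameters. Each resulting logic is either decidable or $\Pi^0_1$-complete, and we determine exactly which. For example, surjections give $\mathsf{Grz.2}$ at an infinite world with parameters, whereas surjections with no two-point fibre give a logic with no recursive axiomatization.

## 1. Introduction

We work in ZFC. Given a category of sets and functions, interpret the first-order modal language of equality as in [1]: $U\models\Diamond\psi[\bar a]$ if $V\models\psi[f\bar a]$ for some morphism $f:U\to V$. A propositional modal formula is *valid at $W$ with parameters from $A\subseteq W$* if all its substitution instances, by formulas of this language with parameters from $A$, are true at $W$.

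### Previous results

Building on modal model theory [2], Wołoszyn [1] proved the following classification.

| Morphisms | $W$ empty | Size $n>0$, $A=\varnothing$ | Size $n>0$, $A=W$ | Infinite, $A=\varnothing$ | Infinite, $A=W$ |
|---|---|---|---|---|---|
| Functions | Lollipop | S5 | Prepartition$_n$ | S5 | S4.2 |
| Surjections | Triv | Grz.3J$_n$ | Partition$_n$ | Grz.3 | Grz.2 |
| Injections | Grz.3 | Grz.3 | Grz.3 | Triv | Triv |
| Bijections | Triv | Triv | Triv | Triv | Triv |

He also showed that inclusions and identities behave like injections and bijections, and he treated the full subcategories of finite and of infinite sets. His later papers [3] concern linear orders and groups. Saveliev and Shapirovsky [4] studied the submodel and quotient relations in richer signatures. To my knowledge, no further class of maps of sets has been classified, and no undecidability result was known for these logics.

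### New results

A *fibre class* is a class $K$ of cardinals that contains $1$ and contains $\sum_{i<\kappa}\lambda_i$ whenever it contains $\kappa$ and all the $\lambda_i$. A *$K$-map* is a function all of whose fibres, including empty ones, have cardinality in $K$.

The classes of $K$-maps are exactly the classes of functions that contain the bijections and are closed under composition, pullback and disjoint union. Indeed, a function belongs to such a class exactly when the map from each of its fibres to a point does.

The four rows above correspond to all cardinals, all nonzero cardinals, $\{0,1\}$ and $\{1\}$. Other examples are finite-to-one maps, countable-to-one surjections, and maps whose finite fibres are odd.

Write $\operatorname{Val}_K(W,A)$ for the validities in the category of sets and $K$-maps. Every infinite cardinal $\lambda$, and every set of that size, has one of four *kinds*:

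- $\mathsf r$: no $\kappa\in K$ satisfies $2\le\kappa\le\lambda$;
- $\mathsf f$: $\lambda\notin K$, and $\lambda$ is not of kind $\mathsf r$;
- $\mathsf c$: $\lambda\in K$, and there is no $K$-map from $\lambda$ to a set of kind $\mathsf f$;
- $\mathsf c^+$: $\lambda\in K$, and there is such a map.

As usual, $\mathsf{S4.2.1}$ is $\mathsf{S4.2}$ with the axiom $\Box\Diamond p\to\Diamond\Box p$, and $J_2$ is the axiom of depth at most two. Let $\mathsf{Spike}$ be the logic of the finite rooted posets in which some maximal element lies above all nonmaximal elements.

**Theorem A (classification).** For every fibre class $K$ and all $A\subseteq W$, the set $\operatorname{Val}_K(W,A)$ is the intersection, over finite $\Omega\subseteq A$, of the validities at the state of $W$ in the explicit general frame $\mathfrak F_K(\Omega)$ of Section 2. For infinite $W$, this gives in particular the following logics.

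| | Condition on $K$ | Kind of $W$ | $A=\varnothing$ | $A$ infinite |
|---|---|---|---|---|
| 1 | none | $\mathsf r$ | Triv | Triv |
| 2 | none | $\mathsf f$ | Triv | Grz.2 |
| 3 | $0\in K$ | $\mathsf c$ | S5 | S4.2 |
| 4 | $0\in K$ | $\mathsf c^+$ | S4.2.1 $+J_2$ | S4.2.1 |
| 5 | $0\notin K$, $2\in K$ | $\mathsf c$ | Grz.3 | Grz.2 |
| 6 | $K\cap\mathbb N=\{1\}$ | $\mathsf c$ | Grz $+J_2$ | Spike |

Outside this table the logics are specified by frames, as Prepartition$_n$ is in [1]. Our main result shows that recursive axiomatizations cannot be given in all cases.

**Theorem B (dichotomy).** The set $\operatorname{Val}_K(W,A)$ is $\Pi^0_1$-complete, and hence not recursively axiomatizable, if all of the following hold:

1. $A$ is infinite;
2. $|W|\in K$;
3. $2\notin K$, but $K$ contains an integer greater than $2$.

In every other case it is decidable. Under 1–3, the validities remain $\Pi^0_1$-hard if only nonmodal formulas may be substituted.

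### Results used

Besides the table from [1], we use three published facts.

- The monadic second-order theory of $(\mathbb N,<)$ is decidable (Büchi [8]).
- The standard logics in the table of Theorem A, that is, all but $\mathsf{Spike}$, are decidable and complete for their finite rooted frames [9].
- A *tiling system* is a finite set $D$ with relations $R_h,R_v\subseteq D^2$. A *periodic tiling* is a map $\mathbb Z/p\times\mathbb Z/p'\to D$, with $p,p'\ge1$, whose horizontally and vertically consecutive values lie in $R_h$ and $R_v$ respectively. Existence of a periodic tiling is $\Sigma^0_1$-complete (Gurevich and Koryakov [7]).

The choice of periodic tilings follows the recent proofs that Medvedev's logic is undecidable, due to Almeida and Knudstorp [5] and to Pawłowski [6]. Our reduction is direct and does not use their theorem.

## 2. The frames

**Lemma 2.1.** Let $K$ be a fibre class.

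(a) If $0\in K$, then $K$ is downward closed, and either $K=\{0,1\}$ or $\mathbb N\subseteq K$.

(b) If $0\notin K$, then $S=\{n-1:n\in K\cap\mathbb N\}$ is a submonoid of $\mathbb N$.

(c) If $\lambda\notin K$ is infinite, every $K$-map with domain of size $\lambda$ has image of size $\lambda$.

*Proof.* For (a), sum zeros and ones, and note that $2\in K$ gives closure under addition. For (b), $n+n'-1$ is the sum of the $n$ terms $n',1,\dots,1$.

For (c), suppose the image has size $\mu<\lambda$. The fibre sizes then have supremum $\lambda$, and the supremum is not attained. So $\mu$ is infinite, and some fibre has size $\kappa\ge\mu$. Pad the list of nonzero fibre sizes with ones to length $\kappa$. Its sum is $\lambda$, so $\lambda\in K$, a contradiction. ∎

If $K$ contains an integer at least $2$, let $e+1$ be the least one. Otherwise put $e=1$. Put $d=\gcd S$ if $0\notin K$ and $S\ne\{0\}$, and put $d=1$ otherwise. In the first case $S$ is cofinite in $d\mathbb N$.

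Fix a finite set $\Omega$. Let $\Pi(\Omega)$ be its lattice of partitions, where $P\le Q$ means that $Q$ is coarser than $P$. Thus $P\wedge Q$ is the coarsest common refinement. Write $|P|$ for the number of blocks.

The *type* of a set is its size if it is finite, and its kind otherwise. The *state* of an assignment $\nu:\Omega\to U$ is the pair $(\ker\nu,\text{type of }U)$. Points in the range of $\nu$ are *named*. The points of $\mathfrak F_K(\Omega)$ are all the states that occur. For $\Omega\subseteq W$, the *state of $W$* is that of the inclusion.

**Proposition 2.2.** The states obtainable from an assignment by composing it with a $K$-map depend only on its state $(P,t)$. They are the states $(Q,t')$ with $P\le Q$ that satisfy the applicable condition below.

1. If $t=\mathsf r$, then $(Q,t')=(P,\mathsf r)$.
2. If $t=\mathsf f$, then $t'=\mathsf f$.
3. If $t=\mathsf c^+$, then $t'\ne0$. If $t=\mathsf c$, then $t'\notin\{0,\mathsf f,\mathsf c^+\}$.
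4. If $t$ is finite and $K=\{0,1\}$, then $Q=P$, and $t'$ is $\mathsf r$ or an integer at least $t$.
5. If $t$ is finite and $\mathbb N\subseteq K$, then $t'\ne0$ unless $t=0$.
6. If $t$ is finite and $0\notin K$, then either $t=t'=0$, or $t'$ is a positive integer and
$$t-t'\in I(P,Q):=S+\sum_{B\in Q}\{s\in S:s\ge n_B-1\}.$$
Here $n_B$ is the number of $P$-blocks contained in $B$.

*Proof.* Cases 4 and 5 are immediate. In case 1 every $K$-map from the set is injective, and it is bijective unless $K=\{0,1\}$.

In case 2, Lemma 2.1(a,c) shows that the target has kind $\mathsf f$. Any two named points can be identified by collapsing them together with suitably many unnamed points. Repeating this realizes any $Q\ge P$.

In case 3, let the set have size $\lambda\in K$. It can be split into $\mu$ pieces of size $\lambda$, inducing $Q$, whenever $\max(1,|Q|)\le\mu\le\lambda$. If $0\notin K$, these are the only possible target sizes. In that case, cardinals of kind $\mathsf r$ lie below all infinite members of $K$, and an infinite member of $K$ has kind $\mathsf c^+$ exactly when some smaller cardinal has kind $\mathsf f$. The stated condition follows. If $0\in K$, every function from the set is a $K$-map and all infinite members of $K$ have the same kind, so it follows again.

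In case 6, a map onto $t'\ge1$ points has fibre sizes $1+s_i$, with $s_i\in S$ and $\sum s_i=t-t'$. The only further requirement is $1+s_B\ge n_B$ for the fibre corresponding to $B$, since unnamed points fill the remaining places. The first summand $S$ accounts for fibres over unnamed points. If there are none, it can be absorbed into some $s_B$. ∎

When these conditions hold we say that $(P,t)$ *sees* $(Q,t')$. This is the accessibility relation of $\mathfrak F_K(\Omega)$. The *cone* of a state is the set of states it sees.

One infinite kind may be indistinguishable from large finite sets. Define the *limit kind* to be

- $\mathsf r$, if $K$ contains no integer at least $2$;
- the kind of the infinite members of $K$, if $\mathbb N\subseteq K$;
- $\mathsf c$, if $0\notin K$, $S\ne\{0\}$ and $d=1$.

There is no limit kind if $d>1$ or if the indicated kind does not occur.

A set $X$ of states is *admissible* if the following hold for each $P$. For large $m$, membership of $(P,m)$ in $X$ depends only on $m$ modulo $d$. If $t$ is the limit kind, then $(P,t)\in X$ exactly when $(P,m)\in X$ for all large $m$. This completes the definition of the general frame $\mathfrak F_K(\Omega)$.

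**Proposition 2.3.** The first-order modal formulas with free variables in $\Omega$ define exactly the admissible sets of states.

*Proof.* We first show by induction that every formula defines an admissible set. Atomic formulas and Boolean operations are clear. For $\exists$, the states of the extensions of an assignment to one more variable depend only on its state $(P,t)$. For large or infinite $t$, they are all the $(P',t)$ with $P'$ extending $P$. So admissibility is preserved.

For $\Diamond$, let $X$ be admissible.

- If $K$ contains no integer at least $2$, then $X$ and $\Diamond X$ agree at $(P,\mathsf r)$ and at $(P,m)$ for large $m$.
- If $\mathbb N\subseteq K$, the states $(P,t)$ with $t$ a positive integer or the limit kind all see the same states.
- Otherwise each $I(P,Q)$ is a cofinite subset of $d\mathbb N$. For large $m$, therefore, $(P,m)\in\Diamond X$ exactly when $X$ contains some $(Q,l)$ with $Q\ge P$, $l\ge1$ and $l\equiv m\pmod d$. When $d=1$, the same condition describes $(P,\mathsf c)\in\Diamond X$, because $X$ is admissible.

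Conversely, each partition is definable, and a sentence $\sigma_n$ defines size $n$. It remains to define the nonlimit kinds and the residues of large finite sizes. Let $\mathrm{fl}$ be the sentence $\exists x\exists y\,(x\ne y\wedge\Diamond\,x=y)$.

Kind $\mathsf f$ is defined by $\phi_{\mathsf f}=\mathrm{fl}\wedge\neg\Diamond\bigvee_{n\le e}\sigma_n$. Kind $\mathsf r$ is the limit kind whenever it occurs. If $0\notin K$, kind $\mathsf c^+$ is defined by $\Diamond\phi_{\mathsf f}\wedge\neg\phi_{\mathsf f}$. Kind $\mathsf c$ is defined by $\mathrm{fl}\wedge\neg\Diamond\phi_{\mathsf f}$ if $S=\{0\}$, and by $\Diamond\sigma_1\wedge\Diamond\sigma_2\wedge\neg\Diamond\phi_{\mathsf f}$ if $d>1$.

Finally, if $d>1$ and $1\le j\le d$, a set of large finite size $m$ satisfies $\Diamond\sigma_j$ exactly when $m\equiv j\pmod d$. ∎

A substitution instance uses finitely many parameters, so this proves the first assertion of Theorem A. Note that the modality elimination theorem of [1] fails in this generality: for maps with odd fibres, $\Diamond\sigma_1$ expresses that a finite set has odd size.

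**Corollary 2.4.** For fixed $K$ and $W$, the set $\operatorname{Val}_K(W,A)$ is decidable for finite $A$, uniformly in $|A|$. For infinite $A$ it is $\Pi^0_1$.

*Proof.* A set of states is coded by finitely many subsets of $\mathbb N$ and finitely many bits. Each $I(P,Q)$ is an eventually periodic set that can be computed from finitely many generators of $S$. Hence accessibility and admissibility are effectively definable in monadic second-order logic over $(\mathbb N,<)$. So is truth of a given modal formula at a given state under all admissible valuations. Apply Büchi's theorem. For infinite $A$, quantify universally over $|\Omega|$. ∎

## 3. The table and the decidable cases

In this section $W$ is infinite, of kind $t_W$, and $G$ ranges over finite posets with a least element $\bot$ and a greatest element $\top$. The following lemma is a variant of the button construction in [1].

**Lemma 3.1.** There is a root-preserving p-morphism $h:\Pi(G\times\{0,1\})\to G$.

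*Proof.* For a chain $C\subseteq G$, let $P_C$ be the partition whose nonsingleton blocks are the sets $\{g\}\times\{0,1\}$ with $g\in C$. Put $h(P_C)=\max(C\cup\{\bot\})$, and send all other partitions to $\top$. The refinements of $P_C$ are the $P_{C'}$ with $C'\subseteq C$, so $h$ is monotone. If $h(P_C)\le g$, then $h(P_{C\cup\{g\}})=g$, which gives the back condition. ∎

**Rows 1, 2, 3 and 5.** In row 1 the cone of $W$ is a point. In row 2 it is $\Pi(\Omega)$, with all valuations allowed. Since $\mathsf{Grz.2}$ is the logic of the posets $G$, Lemma 3.1 gives row 2. In rows 3 and 5 the cone, with its admissible sets, is the same as for all functions and for all surjections respectively, so [1] applies.

For the rest of this section, suppose condition 3 of Theorem B fails. For $\Omega\ne\varnothing$, index finite states by their number of *unnamed* points. Let $(T,\preceq)$ be the resulting frame for one parameter. Its points are the natural numbers and the kinds that occur. Call $t\in T$ *active* if $t\in\{\mathsf f,\mathsf c,\mathsf c^+\}$, or if $t\in\mathbb N$ and $2\in K$.

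Define $G\ltimes T$ on $G\times T$ by letting $(g,t)$ see $(g',t')$ when $t\preceq t'$ and either $g=g'$, or $g\le g'$ and $t$ is active. Admissibility is defined as before. Proposition 2.2 gives $\mathfrak F_K(\Omega)\cong\Pi(\Omega)\ltimes T$. The map $h\times\mathrm{id}$ is a p-morphism under which admissible sets have admissible preimages. We obtain:

> $(*)$ For infinite $A$, a formula lies outside $\operatorname{Val}_K(W,A)$ exactly when some admissible valuation refutes it at $(\bot,t_W)$ in some $G\ltimes T$. In that case $2|G|$ parameters suffice to refute it.

For $A=\varnothing$ the same characterization holds with $G$ a single point.

**Row 4.** Here $T$ is the cluster $\mathbb N\cup\{\mathsf c^+\}$ followed by $\mathsf f$. Every point sees $(\top,\mathsf f)$, which sees only itself, so $\mathsf{S4.2.1}$ is valid.

Conversely, a finite rooted frame for $\mathsf{S4.2.1}$ has a greatest cluster consisting of a single point $z$. Let $G$ be its poset of clusters. Map $\{g\}\times\mathbb N$ onto the cluster $g$ by an eventually constant map, and send $(g,\mathsf c^+)$ to the eventual value. For $g=\bot$, choose this value to be the root. Send every $(g,\mathsf f)$ to $z$. This is a p-morphism with admissible fibres, which proves completeness.

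When $G$ is a point, $J_2$ is also valid, and $T$ maps in the same way onto every finite cluster followed by a point. These frames characterize $\mathsf{S4.2.1}+J_2$.

**Row 6.** In the cone, the nonmaximal points are the $(g,\mathsf c)$, and they all see $(\top,0)$. Given admissible values of finitely many variables, identify, for each $g$, all $(g,m)$ with $m$ large, together with $(g,\mathsf r)$ if it is present. The quotient is a finite poset of the form defining $\mathsf{Spike}$. This proves soundness.

Conversely, take such a poset, with distinguished maximal element $z$. Let $G$ consist of $z$ and the nonmaximal elements. Send $(g,\mathsf c)$ to $g$. Map $\{g\}\times\mathbb N$ onto the maximal elements above $g$ by an eventually constant map, and send $(g,\mathsf r)$ to the eventual value. This is a p-morphism with admissible fibres.

When $G$ is a point, the finite quotients are the finite rooted posets of depth at most two, which characterize $\mathsf{Grz}+J_2$. This completes the proof of Theorem A. ∎

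**Proposition 3.2.** If one of the conditions of Theorem B fails, $\operatorname{Val}_K(W,A)$ is decidable.

*Proof.* By Corollary 2.4 and rows 1–5, we may assume that $A$ is infinite, $0\notin K$ and $|W|\in K$, and that either $S=\{0\}$, or $S=\mathbb N$ and $t_W=\mathsf c^+$. By $(*)$ and Corollary 2.4, it suffices to compute, from a formula $\varphi$, a bound on the size of $G$ needed to refute it. Let $\Sigma$ be the set of subformulas of $\varphi$, and fix a refutation.

We make three simplifications.

- Delete the limit kind, which is not $t_W$. Truth elsewhere is unaffected, because any other point that sees a limit point $(g,t)$ also sees every $(g,m)$.
- Unravel $G\setminus\{\top\}$, so that $G$ is a tree with a top adjoined.
- If $S=\mathbb N$, each number in $T$ sees exactly the numbers not exceeding it. In this case replace $\mathbb N$ by $\mathbb Q_{\ge0}$, using valuations that are constant on the pieces of a finite partition into intervals $[a,b)$ with $b\le\infty$. Refutability is unaffected, since both sorts of model are the pullbacks of models with a finite chain in place of the numbers.

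For $g\in G$ and $\psi\in\Sigma$, consider the set of $t$ such that $\psi$ holds at $(g',t)$ for some $g'\ge g$. The *profile* of $g$ records, for each $\psi$, which kinds this set contains, whether it contains a number, and, if $S=\mathbb N$, its least number.

The truth values of $\Sigma$ on the column $\{g\}\times T$, and the profile of $g$, are determined by the valuation on that column and the profiles of the immediate successors of $g$. Only the unions and minima of the recorded data matter. We may therefore prune the tree so that each node has at most $4|\Sigma|$ children.

If $S=\{0\}$, call two profiles *similar* when they are equal. If $S=\mathbb N$, let $\Xi$ consist of $0$ and the numbers in the profile of $\top$. Give each numerical point $(\top,t)$ the valuation of $(\top,t^-)$, where $t^-$ is the largest member of $\Xi$ not exceeding $t$. By induction on subformulas, $(\top,t)$ acquires the old truth values of $(\top,t^-)$. So the profile of $\top$ and the refutation are preserved. Now call two profiles *similar* if some order automorphism of $\mathbb Q_{\ge0}$ fixing $\Xi$ pointwise carries one to the other. Such an automorphism preserves the valuation on the top column.

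In both cases the number of similarity classes is bounded computably in $|\Sigma|$. Suppose $\bot<g<g'<\top$ have similar profiles. Replace the subtree at $g$ by the subtree at $g'$, transported by the automorphism if $S=\mathbb N$. The profile at this position is unchanged, so we obtain a smaller refutation. Repeating this bounds the height of the tree, and hence $|G|$. ∎

## 4. The undecidable cases

Assume conditions 1–3 of Theorem B. Then $0\notin K$, $e\ge2$, $d$ divides $e$, and kind $\mathsf r$ does not occur. From a tiling system $D$ we compute a formula $\Phi_D$ that has a true substitution instance at $W$ exactly when $D$ has a periodic tiling.

The idea is that modal formulas can impose lower bounds on the size of a finite world. We use these bounds to say that mismatched tiles come from independent partitions. Other axioms force each row or column to have a successor that depends on it, and a count shows that the tiles must then match.

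### 4.1. Joins and size formulas

Let $\Omega\subseteq A$ be finite and nonempty. From now on, "state" means a state in the cone of $W$. Write $P_v$ for the partition of a state $v$, and $|v|$ for its size if it is finite. Proposition 2.2 gives the following facts.

- Every finite state of $\mathfrak F_K(\Omega)$ lies in the cone.
- The state $(P,t_W)$ sees every state $v$ with $P_v\ge P$.
- A step between distinct finite states lowers the size by a multiple of $d$ that is at least $e$.
- Every state sees a *final* state, that is, one that sees only itself. The final states are those of size at most $e$ and, if $t_W=\mathsf c^+$, the state $(\{\Omega\},\mathsf f)$.

Call a final state *regular* if it is finite and its size is divisible by $d$. Fix $F\ge1$ such that $S$ contains every multiple of $d$ that is at least $F$. Put $C(L)=(L+1)(F+d+1)$.

**Lemma 4.1.** Let $v_1,\dots,v_n$ be finite states of size at most $L$, with sizes congruent modulo $d$. Some finite state $v$ sees all of them and satisfies
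$$P_v=\bigwedge_iP_{v_i},\qquad |v|\le|P_v|+C(L).$$

We call such a state a *join* of the $v_i$.

*Proof.* Let $P=\bigwedge_iP_{v_i}$. Let $m$ be the least integer in the common residue class with $m\ge|P|+L(F+d+1)+F$. Given $v_i=(Q,l)$, choose for each $B\in Q$ an element $s_B\in S$ with $n_B-1\le s_B\le n_B+F+d$. Then $m-l-\sum_Bs_B$ is a multiple of $d$ and is at least $F$. Thus $m-l\in I(P,Q)$, and $v=(P,m)$ works. ∎

Using variables $q_1,q_2,\dots$, define
$$\beta_1=\top,\qquad\beta_{i+1}=\neg q_i\wedge\Diamond(q_i\wedge\beta_i).$$
For a positive multiple $M$ of $e$, put $\mathrm{Big}(M)=\beta_{M/e}$. The *standard* value of $q_i$ is the set of finite states of size at most $ie$.

**Lemma 4.2.**

(a) Under any valuation, a finite state satisfying $\mathrm{Big}(M)$ has size greater than $M-e$.

(b) With the standard values, $\mathrm{Big}(M)$ holds at every state $v$ that sees a finite state and has $|P_v|\ge M$.

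*Proof.* The formula $\beta_i$ requires $i-1$ successive steps between distinct states. This gives (a).

With the standard values, $\beta_i$ holds at every finite state of size greater than $(i-1)e$. For the induction step, start from a size greater than $ie$ and repeatedly collapse $e+1$ points until the size lies in $((i-1)e,ie]$. States of kind $\mathsf c$ or $\mathsf c^+$ see every positive finite size, so they satisfy every $\beta_i$. This gives (b). ∎

Fix $k\ge2$ so large that $N=e^k$ satisfies
$$(e-1)^k+C(e)\le N-e,\qquad N/e\ge F+d+3.$$

**Lemma 4.3.** Suppose that $\bigwedge_{i=1}^k\Diamond\gamma_i\to\mathrm{Big}(N)$ holds everywhere. Then there are no finite final states $v_i\models\gamma_i$, for $1\le i\le k$, whose sizes all lie in the same nonzero class modulo $d$.

*Proof.* Such states have size at most $e-1$, since $d$ divides $e$. A join of them has size at most $(e-1)^k+C(e)\le N-e$, contrary to Lemma 4.2(a). ∎

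### 4.2. Isolating a few blocks

The next lemma is the key step. Under any valuation, it isolates a bounded number of blocks of a state that may be arbitrarily large.

For a family of variables, its *colour axioms* are the formulas $\gamma\to\Box\gamma$, and $\neg(\gamma\wedge\gamma')$ for distinct members $\gamma,\gamma'$. When these hold everywhere, $\Diamond\gamma$ always has a final witness.

**Lemma 4.4.** There are formulas $\theta,\chi,\mu$ and positive integers $H,\rho$, independent of $\Omega$, with the following properties.

(a) Suppose a valuation makes $\theta$ true everywhere and $\chi$ true at a state $U$. Then $U$ sees regular final states $a_1,\dots,a_r$, and there is a union $Y$ of at most $\rho$ blocks of $P_U$, such that:

- every state that sees all the $a_i$ satisfies $\mu$;
- at most $H-1$ blocks of $\bigwedge_iP_{a_i}$ meet $\Omega\setminus Y$.

(b) Suppose $P$ has $n$ blocks, where $d$ divides $n$ and $n\ge dN$. There is a valuation making $\theta$ true everywhere and $\chi$ true at $(P,n)$, such that every state $v\models\mu$ sees a finite state, and $P_v$ and $P$ have a common coarsening with at least $H$ blocks. This valuation is standard on the $q_i$ and assigns a finite set of finite states to each other variable.

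*Proof when $d\ge2$.* Take variables $\gamma_1,\dots,\gamma_k,y$. Let $\theta$ be the conjunction of the colour axioms for the $\gamma_i$ and the formula $\bigwedge_i\Diamond\gamma_i\to\mathrm{Big}(N)$. Put
$$\chi=\bigwedge_i\Diamond\gamma_i\wedge\Box\Diamond y,\qquad \mu=\Diamond y,\qquad H=2,\qquad\rho=d-1.$$

(a) Every final state seen by $U$ satisfies $y$. Since $U$ sees at least two final states, it is not of kind $\mathsf f$. If $U$ is infinite, take $a_1=(\{\Omega\},d)$ and $Y=\varnothing$.

If $U$ is finite, Lemma 4.3 shows that $d$ divides $|U|$, and Lemma 4.2 gives $|U|>N-e\ge F+d$. Hence $|U|-d\in S$. We can therefore collapse all but $d-1$ points of $U$ to a single point. Let $a_1$ be the resulting final state of size $d$, and let $Y$ be the set of parameters that name the $d-1$ untouched points.

(b) Choose a surjection from the blocks of $P$ onto $\{1,\dots,e\}^k$ whose fibres have size $1$ modulo $d$ over the $e$ constant tuples, and size $0$ modulo $d$ elsewhere. This is possible because $n\ge dN$ and $d$ divides both $n$ and $e$.

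Each coordinate of this surjection is a $K$-map, since its fibres have size $1$ modulo $d$ and at least $N/e>F$. Make $\gamma_i$ true only at the final state given by coordinate $i$. Make $y$ true exactly at the final states seen by $(P,n)$.

A state satisfying every $\Diamond\gamma_i$ has at least $N$ blocks, so $\theta$ holds everywhere. Clearly $(P,n)\models\chi$. Every $y$-state has all its points named and has size divisible by $d$. Its partition is therefore a coarsening of $P$ with at least two blocks, as required.

*Proof when $d=1$.* Here $K$ contains every integer greater than $F$, but not $2$.

Let $\Gamma$ be the set of partitions of $\{1,\dots,N\}$ into $e$ blocks of equal size. Use one variable for each member of $\Gamma$. A *basis* is a $k$-element subset of $\Gamma$ whose meet is discrete. Bases exist because $N=e^k$. The symmetric group acts transitively on $\Gamma$, and $|\Gamma|>k$. Hence each member of $\Gamma$ belongs to some basis and is omitted by another.

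For a pair $\{i,j\}$ of distinct points, let $\Gamma_{ij}$ consist of the partitions that put $i$ and $j$ in the same block. These $\binom N2$ sets have a common size $h<|\Gamma|$. They are distinct because $N/e\ge3$.

Let $\theta$ be the conjunction of the colour axioms for $\Gamma$, and put
$$\mu=\bigvee_{\Delta\text{ a basis}}\ \bigwedge_{\gamma\in\Delta}\Diamond\gamma,\qquad H=N,\qquad\rho=F.$$
The *pattern* of a state $v$ is $\{\gamma:v\models\Diamond\gamma\}$. Let $\chi$ be the conjunction of $\mu$, of $\Box(\mu\to\bigwedge_{\gamma\in\Gamma}\Diamond\gamma)$, and of the statement

> the states seen have fewer than $\binom N2$ distinct patterns of size $h$.

This statement is a Boolean combination of the formulas $\Diamond(\bigwedge_{\gamma\in E}\Diamond\gamma\wedge\bigwedge_{\gamma\notin E}\neg\Diamond\gamma)$ for $E\subseteq\Gamma$.

(a) A *basic tuple* consists of $k$ finite final states seen by $U$ that satisfy, respectively, the variables of some basis. A basic tuple exists, because $U$ satisfies every $\Diamond\gamma$ and at most one $\gamma$ holds at an infinite final state.

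If the meet of the partitions in some basic tuple has fewer than $N$ blocks, use that tuple with $Y=\varnothing$. So assume that every such meet has exactly $N$ blocks. Fix a basic tuple $a_1,\dots,a_k$, with meet $Q\ge P_U$. If some block of $Q$ contains at most $F$ blocks of $P_U$, use this tuple and take that block as $Y$.

We show that the remaining case is impossible. Suppose every block of $Q$ contains more than $F$ blocks of $P_U$. Then $U$ sees $(Q',|Q'|)$ for every $Q'\ge Q$. If $U$ is finite, this holds because the required fibres have more than $F$ points. If $U$ is infinite, it holds by Proposition 2.2(3).

Call a state *balanced* if it has size $e$ and its partition groups the blocks of $Q$ into $e$ classes of size $N/e$. There are exactly $|\Gamma|$ balanced states. If $k$ finite final states have partitions with meet $Q$, they are all balanced, since each has at most $e$ blocks and $|Q|=e^k$.

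In particular, the $a_i$ are balanced. The state $(Q,N)$ sees them, so it satisfies $\mu$. By $\chi$, every $\gamma$ holds at some final state seen by $(Q,N)$.

Now let $v\models\gamma$ be any finite final state seen by $U$ with $P_v\ge Q$. Complete $v$ to a basic tuple using final states seen by $(Q,N)$. The meet of this tuple is a coarsening of $Q$ with $N$ blocks, so it equals $Q$. Thus $v$ is balanced.

Each variable therefore holds at some balanced state, and no two hold at the same one. By counting, this matches the variables bijectively with the balanced states.

For each pair of blocks of $Q$, let $Q'$ be obtained by merging just that pair. The state $(Q',N-1)$ is seen by $U$. It sees exactly the $h$ balanced states that do not separate the pair, since the fibres involved have at least $N/e-1>F$ points. As shown above, it sees no other final state at which a variable of $\Gamma$ holds. We obtain $\binom N2$ distinct patterns of size $h$, contradicting $\chi$.

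(b) Choose a surjection $\pi$ from the blocks of $P$ onto $\{1,\dots,N\}$ for which $1$ and $2$ each have exactly one preimage. Make $\gamma$ true only at the state of size $e$ whose partition is the pullback of $\gamma$. Then $\theta$ holds everywhere. If $v\models\mu$, then $v$ sees a finite state, and $P_v$ refines the $N$-block coarsening of $P$ given by $\pi$.

It remains to verify $\chi$ at $(P,n)$. A state $v$ seen by $(P,n)$ is a quotient of the set of blocks of $P$ by a $K$-map. Let $\sim$ be the equivalence relation on $\{1,\dots,N\}$ generated by the $\pi$-images of the pairs that this map identifies.

If $\sim$ is trivial, the pattern of $v$ is $\Gamma$, since all the required fibres have at least $N/e$ points. If $i\sim j$ with $i\ne j$, the pattern is contained in $\Gamma_{ij}$, so $\mu$ fails at $v$. This verifies the first two conjuncts of $\chi$.

It also shows that a pattern of size $h$ must equal some $\Gamma_{ij}$, where $\{i,j\}$ is the only nonsingleton class of $\sim$. This class cannot be $\{1,2\}$, for then the quotient map would have a fibre of size exactly two. So there are fewer than $\binom N2$ such patterns. ∎

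### 4.3. The formula

Put $L=e^2+C(e)$, and choose $b\ge1$ with
$$\rho\,e^{2b+1}+C(L)\le e^{3b}-e.\tag{1}$$
Let $J$ be a set of $2b+dk$ indices, called *tracks*. Each track will describe a candidate tiling, and we shall show that at least one candidate is correct.

Let $(D,R_h,R_v)$ be a tiling system. For $j\in J$, $\varepsilon,\delta\in\{0,1\}$ and $\tau\in D$, take

- *colours* $x^j_\varepsilon$ and $z^j_\varepsilon$;
- *labels* $\ell^j_{\varepsilon,\delta,\tau}$;
- further variables $g,u_0,u_1$;
- two copies $\theta_\varepsilon,\chi_\varepsilon,\mu_\varepsilon$ of the formulas of Lemma 4.4, with fresh variables except for the shared $q_i$.

Let $\mathrm{Bad}^j_\varepsilon$ be the disjunction, over $\delta,\tau,\tau'$, of all the formulas
$$\Diamond\ell^j_{\varepsilon,\delta,\tau}\wedge\Diamond\ell^j_{1-\varepsilon,\delta,\tau'}\quad\text{with }(\tau,\tau')\notin R_h,$$
$$\Diamond\ell^j_{\delta,\varepsilon,\tau}\wedge\Diamond\ell^j_{\delta,1-\varepsilon,\tau'}\quad\text{with }(\tau,\tau')\notin R_v.$$

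Let $\Theta$ be the conjunction of all instances of the following.

**(A1)** $\theta_\varepsilon$, $\ u_\varepsilon\to\chi_\varepsilon$, and $g\to\Box g$.

**(A2)** The colour axioms for the family of all colours, and $\bigwedge_{c\in E}\Diamond c\to\mathrm{Big}(N)$ for each set $E$ of $k$ colours.

**(A3)** $\Diamond x^j_\varepsilon\wedge\Diamond z^j_\delta\to\bigvee_\tau\ell^j_{\varepsilon,\delta,\tau}$.

**(A4)** $\Diamond u_\varepsilon\wedge\Diamond g\wedge\Diamond x^j_\varepsilon\to\Diamond x^j_{1-\varepsilon}$, and the same with $z$ in place of $x$.

**(A5)** $\mu_\varepsilon\wedge\bigwedge_{j\in J'}\mathrm{Bad}^j_\varepsilon\to\mathrm{Big}(He^{3b})$ for each set $J'$ of $b$ tracks.

Finally, put
$$\Phi_D=\Box\Theta\wedge\Diamond g\wedge\Diamond u_0\wedge\Diamond u_1\wedge\bigwedge_{c\text{ a colour}}\Diamond c.$$
The constants depend only on $K$, so $\Phi_D$ is computable from the tiling system.

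### 4.4. A model yields a tiling

**Proposition 4.5.** If $\Phi_D$ holds at the state of $W$ for some $\Omega$ and some valuation, then $D$ has a periodic tiling.

*Proof.* Call a colour *spoiled* if it holds at a final state that is not regular. The infinite final state spoils at most one colour. By (A2) and Lemma 4.3, each nonzero residue modulo $d$ spoils fewer than $k$ colours. So at most $dk$ colours are spoiled, and at least $2b$ tracks have no spoiled colour. Call these tracks *clean*.

Choose states $U_\varepsilon\models u_\varepsilon$ and a final state $s\models g$. Note that $|P_s|\le e$.

Fix a clean track $j$. Let $X_\varepsilon$ and $Z_\varepsilon$ be the sets of final states satisfying $x^j_\varepsilon$ and $z^j_\varepsilon$ respectively. These four sets are finite, nonempty and disjoint.

For $x\in X_\varepsilon$, the state $(P_{U_\varepsilon}\wedge P_s\wedge P_x,\,t_W)$ sees $U_\varepsilon$, $s$ and $x$. By (A4), we can choose a *successor* $x^+\in X_{1-\varepsilon}$ with
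$$P_{x^+}\ge P_{U_\varepsilon}\wedge P_s\wedge P_x.\tag{2}$$
Choose successors $z^+$ in the same way.

For $x\in X_\varepsilon$ and $z\in Z_\delta$, fix a join $v(x,z)$ of size at most $L$. Its size is divisible by $d$. By (A3), it satisfies $\ell^j_{\varepsilon,\delta,\tau}$ for some tile, which we call $\tau(x,z)$.

Call the track *$\varepsilon$-faulty* if either

- $(\tau(x,z),\tau(x^+,z))\notin R_h$ for some $x\in X_\varepsilon$ and $z\in Z_0\cup Z_1$; or
- $(\tau(x,z),\tau(x,z^+))\notin R_v$ for some $x\in X_0\cup X_1$ and $z\in Z_\varepsilon$.

*Claim. For each $\varepsilon$, fewer than $b$ clean tracks are $\varepsilon$-faulty.*

Suppose there are $b$ such tracks. In each, choose a triple $(x,z,x^+)$ or $(x,z,z^+)$ witnessing the fault, together with the two joins that carry the mismatched labels. Apply Lemma 4.4(a) to $U_\varepsilon$, obtaining $a_1,\dots,a_r$ and $Y$.

Let $v$ be a join of the $a_i$ and the $2b$ chosen joins. Lemma 4.1 applies because all their sizes are at most $L$ and divisible by $d$. The state $v$ satisfies the antecedent of an instance of (A5), so
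$$|v|>He^{3b}-e.$$

On the other hand, $P_v$ is the meet of the $P_{a_i}$ and the partitions of the $3b$ chosen final states. Thus at most $(H-1)e^{3b}$ blocks of $P_v$ meet $\Omega\setminus Y$.

To count the blocks meeting $Y$, omit the successor from each triple. By (2), and because $P_{a_i}\ge P_{U_\varepsilon}$, the partition $P_v$ is a coarsening of the meet of $P_{U_\varepsilon}$, $P_s$ and the remaining $2b$ partitions. Since $Y$ is a union of at most $\rho$ blocks of $P_{U_\varepsilon}$, at most $\rho\,e^{2b+1}$ blocks of $P_v$ meet $Y$. By (1),
$$|v|\le(H-1)e^{3b}+\rho\,e^{2b+1}+C(L)\le He^{3b}-e.$$
This contradiction proves the claim.

Some clean track is therefore neither $0$-faulty nor $1$-faulty. On that track, the successor maps on the finite sets $X_0\cup X_1$ and $Z_0\cup Z_1$ have cycles $(x_m)$ and $(z_{m'})$. Then $(m,m')\mapsto\tau(x_m,z_{m'})$ is a periodic tiling. ∎

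### 4.5. A tiling yields a model

**Proposition 4.6.** If $D$ has a periodic tiling, some substitution instance of $\Phi_D$ by nonmodal formulas with parameters from $A$ is true at $W$.

*Proof.* By repeating the tiling, we may take it to be $\tau:(\mathbb Z/p)^2\to D$, where $p$ is even and so large that $n=e^{p|J|}\ge dN$.

Identify a finite subset $\Omega$ of $A$ with $(\mathbb Z/e)^{2p|J|}$. Denote its coordinate functions by $\xi^j_m$ and $\zeta^j_m$, for $j\in J$ and $m\in\mathbb Z/p$. Each coordinate $\xi$ gives a final state $(\ker\xi,e)$. Say that a state $v$ *determines* $\xi$ if $P_v\le\ker\xi$.

For each $\varepsilon$, the coordinates fall into disjoint *$\varepsilon$-pairs* $\{\xi^j_m,\xi^j_{m+1}\}$ and $\{\zeta^j_m,\zeta^j_{m+1}\}$, where $m\equiv\varepsilon\pmod2$. Let $P_\varepsilon$ be the partition of $\Omega$ according to the differences within all these pairs. It has $n$ blocks, and:

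> $(\dagger)$ Coordinates taken from distinct $\varepsilon$-pairs assume all combinations of values on every block of $P_\varepsilon$.

Define a valuation as follows.

- The $q_i$ have their standard values.
- $x^j_\varepsilon$ holds exactly at the final states of the $\xi^j_m$ with $m\equiv\varepsilon$. The colour $z^j_\varepsilon$ is defined likewise from the $\zeta^j_m$.
- $g$ holds only at the state of size $1$, and $u_\varepsilon$ only at $(P_\varepsilon,n)$.
- $\ell^j_{\varepsilon,\delta,\tau_0}$ holds at $v$ if $v$ determines some $\xi^j_m$ and $\zeta^j_l$ with $m\equiv\varepsilon$, $l\equiv\delta$ and $\tau(m,l)=\tau_0$.
- The remaining variables are interpreted by Lemma 4.4(b), applied to $P_\varepsilon$.

Each value is a finite set of finite states or is given by a condition on partitions. So each is defined by a nonmodal formula. The conjuncts of $\Phi_D$ other than $\Box\Theta$ are immediate, as are (A1) and (A3). For (A2), a state that sees $k$ distinct colours determines $k$ distinct coordinates. It thus has at least $N$ blocks, and Lemma 4.2(b) applies.

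For (A4), suppose $v$ sees $(P_\varepsilon,n)$, the state of size $1$, and the final state of $\xi^j_m$, where $m\equiv\varepsilon$. Then $v$ determines $\xi^j_{m+1}$. If $v$ is infinite, it has kind $\mathsf c$ or $\mathsf c^+$, so it sees the final state of $\xi^j_{m+1}$.

If $v$ is finite, then $|v|\equiv1$ and $|v|\equiv e\equiv0\pmod d$, so $d=1$. Map the named points of $v$ to $\mathbb Z/e$ by $\xi^j_{m+1}$, and map the unnamed points arbitrarily. By $(\dagger)$, each fibre has at least $n>F$ points. This is a $K$-map, so again $v$ sees the required state. The argument for $\zeta$ is the same.

For (A5), we first show that a state $v\models\mathrm{Bad}^j_\varepsilon$ determines three coordinates of track $j$ from distinct $\varepsilon$-pairs. By symmetry, consider a horizontal disjunct. Then $v$ determines coordinates $\xi^j_m,\xi^j_{m'},\zeta^j_l,\zeta^j_{l'}$ such that
$$m\equiv\varepsilon,\quad m'\not\equiv\varepsilon,\quad l\equiv l'\pmod2,\qquad(\tau(m,l),\tau(m',l'))\notin R_h.$$
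Since $\tau$ is a tiling, either $m'\ne m+1$ or $l'\ne l$. In the first case use $\xi^j_m,\xi^j_{m'},\zeta^j_l$. In the second use $\xi^j_m,\zeta^j_l,\zeta^j_{l'}$.

A state $v$ satisfying the antecedent of (A5) therefore determines $3b$ coordinates from distinct $\varepsilon$-pairs. By Lemma 4.4(b), it sees a finite state, and $P_v$ refines a coarsening of $P_\varepsilon$ with at least $H$ blocks. Now $(\dagger)$ gives $|P_v|\ge He^{3b}$, and Lemma 4.2(b) gives (A5). ∎

**Proof of Theorem B.** Under conditions 1–3, Propositions 4.5 and 4.6 show that
$$\neg\Phi_D\in\operatorname{Val}_K(W,A)\iff D\text{ has no periodic tiling}.$$
The same equivalence holds for nonmodal substitutions. Hence the validities are $\Pi^0_1$-hard, and Corollary 2.4 gives the matching upper bound. All other cases are decidable by Proposition 3.2. ∎

## 5. An example

For $e\ge1$, let $K_e$ consist of $1$ and all cardinals greater than $e$, and let $W$ be infinite. Then $W$ has kind $\mathsf c$, and its cone without parameters has exactly $e$ final states. Consequently
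$$\bigwedge_{i=1}^n\Diamond\Box\Bigl(p_i\wedge\bigwedge_{j\ne i}\neg p_j\Bigr)$$
has a true sentential instance at $W$ exactly when $n\le e$. The logics $\operatorname{Val}_{K_e}(W,\varnothing)$ are thus pairwise distinct, and they are all decidable.

With parameters, $K_1$ gives the surjections and the logic $\mathsf{Grz.2}$ found in [1]. For every $e\ge2$, the logic $\operatorname{Val}_{K_e}(W,W)$ is $\Pi^0_1$-complete. The case $e=2$ is that of surjections with no two-point fibre.

## References

[1] W. A. Wołoszyn, *The modal theory of the category of sets*, arXiv:2603.25550 (2026).

[2] J. D. Hamkins and W. A. Wołoszyn, *Modal model theory*, Notre Dame J. Formal Logic 65 (2024).

[3] W. A. Wołoszyn, *The modal theory of linear orders*, arXiv:2605.14182; *Modal group theory*, arXiv:2605.14197; *Modal group theory: homomorphisms*, arXiv:2605.15169 (2026).

[4] D. I. Saveliev and I. B. Shapirovsky, *On modal logics of model-theoretic relations*, Studia Logica 108 (2020); arXiv:1804.09810.

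[5] R. N. Almeida and S. B. Knudstorp, *Medvedev logic is undecidable*, arXiv:2609.13359 (2026).

[6] P. Pawłowski, *Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would have guessed?*, arXiv:2609.11576 (2026).

[7] Yu. Sh. Gurevich and I. O. Koryakov, *A remark on Berger's paper on the domino problem*, Siberian Math. J. 13 (1972), 319–321.

[8] J. R. Büchi, *On a decision method in restricted second order arithmetic*, in Logic, Methodology and Philosophy of Science, Stanford University Press, 1962, 1–11.

[9] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford Logic Guides 35, Oxford University Press, 1997.
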